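# A reflection proof of the Braverman–Shi theorem on the APS index with non-compact boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Shi proved that the Atiyah–Patodi–Singer (APS) index of a strongly Callias-type operator on an odd-dimensional essentially cylindrical manifold depends only on the boundary. We give a short self-contained proof. If $P$ and $P'$ have the same boundary data, an explicit reflection conjugates $P\oplus P'^*$ to its own adjoint, up to a bounded operator. Hence $\operatorname{ind}P=\operatorname{ind}P'$. The proof uses no index theorem and no splitting theorem.

## 1. Statement and context

Let $M$ be a complete Riemannian manifold with possibly non-compact boundary. It need not be connected or orientable. Let $D$ be the Dirac operator of a Dirac bundle $E\to M$ with Clifford multiplication $c$. Let $\Phi$ be a smooth self-adjoint bundle map commuting with $c$. Put
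$$P=D+i\Phi,\qquad P^\dagger=D-i\Phi,\qquad q(x)=\min\operatorname{spec}\Phi(x)^2-\big|[D,\Phi](x)\big| .$$
Throughout, $P$ is *strongly Callias-type*: $q\to+\infty$ at infinity.

We call $P$ a *product* on a Riemannian cylinder $I\times N$ if $E$ and its connection are pulled back from $N$, and $c$ and $\Phi$ do not depend on $t\in I$. On such a cylinder
$$P=\gamma(\partial_t+A),\qquad P^\dagger=(-\partial_t+A)\gamma^{-1},\qquad \gamma=c(dt),$$
where $A$ is formally self-adjoint. We always assume that $P$ is a product on a collar $Z_r=[0,r)\times\partial M$. This defines $\gamma$ and the *boundary operator* $A$ on $\partial M$. We write $\operatorname{ind}P$ for the index under the APS boundary condition, recalled in §2.

The pair $(M,P)$ is *essentially cylindrical* if $\partial M=N_0\sqcup N_1$ and there is a compact set $K$ such that
$$M\setminus K=[0,\varepsilon]\times N,\qquad N_0\setminus K=\{0\}\times N,\qquad N_1\setminus K=\{\varepsilon\}\times N,$$
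with $P$ a product on $M\setminus K$. We call $\varepsilon$ the *width*. These coordinates agree with the collar coordinates, up to $t\mapsto\varepsilon-t$, because both come from normal geodesics and parallel transport.

**Theorem A.** *Let $(M,P)$ and $(M',P')$ be essentially cylindrical. Suppose they have the same Riemannian boundary $N_0\sqcup N_1$, the same Hermitian bundle over it, and the same boundary operator. Assume that either*

*(a) $\gamma=\gamma'$, so that $P$ and $P'$ agree on a collar, or*

*(b) $\dim M$ is odd.*

*Then both APS problems are Fredholm, and $\operatorname{ind}P=\operatorname{ind}P'$.*

### Previous work

The main theorem of Braverman and Shi [BS1, Theorem 7.5] is the case in which both (a) and (b) hold. Condition (a) is what they call compatibility. Their proof has three stages.

1. They extend the boundary value theory of Bär and Ballmann [BBl] to non-compact boundaries. This includes hybrid Sobolev spaces and the density, trace and regularity theorems.
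2. They prove a splitting theorem by deforming boundary conditions.
3. They glue $M$ to $-M'$ and compute the resulting index by the Callias index theorem [An].

I know of no simpler proof in the literature. The graded even-dimensional analogue [BS2] builds on the same boundary value theory and involves the Atiyah–Singer integrand. Bär and Bandara [BBn] extend the trace and Fredholm theory to a much larger class of operators. Under further geometric hypotheses, Shi [Sh] compares the resulting boundary invariant with one defined by heat kernels.

### What is new

The proof in §§2–4 removes stages 2 and 3, and replaces stage 1 by two one-dimensional integrations by parts. Its only outside inputs are interior elliptic regularity, Rellich's lemma, the spectral theorem and elementary Fredholm theory. It also shows that either of (a) and (b) suffices alone.

The eigenfunction expansions and cylinder attachments of §2 go back to [APS], and identity (3) below is also used in [BBl, BS1]. The cut-and-paste unitary of §3 is the device behind Bunke's relative index theorem [Bu]; see [vdD, §4.2] for an unbounded version. There are two new steps.

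- We apply this unitary to the boundary value problem $P\oplus P'^*$. The result is the adjoint problem, so no index remains to be computed.
- We match the ends of $M$ and $M'$ by taking an operator logarithm of their relative monodromy.

## 2. The APS problem

For a differential operator $Q$, let $\operatorname{dom}_{\max}Q=\{u\in L^2: Qu\in L^2\}$ with the graph norm. Here $Qu$ is taken as a distribution in the interior.

Let $(X,Q)$ be one of $(M,P)$, $(M,P^\dagger)$, $(\partial M,A)$. Then
$$\|Qu\|^2\ge\int_X q\,|u|^2\qquad\text{for }u\in C_c^\infty(\operatorname{int}X).\tag{1}$$
Indeed, $P^\dagger P$ and $PP^\dagger$ equal $D^2+\Phi^2\pm i[D,\Phi]$. On the collar, write $D=\gamma(\partial_t+D_\partial)$. Comparing $P^\dagger P=-\partial_t^2+A^2$ with $D^2=-\partial_t^2+D_\partial^2$ gives $A^2=D_\partial^2+\Phi^2+i[D,\Phi]$.

**Lemma 1.** *(i) If $u\in\operatorname{dom}_{\max}Q$ vanishes near $\partial X$, then $u$ is a graph-norm limit of sections in $C_c^\infty(\operatorname{int}X)$, and (1) holds for $u$.*

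*(ii) A graph-bounded set of sections supported in a fixed closed set $F$ disjoint from $\partial X$ is precompact in $L^2$.*

*Proof.* (i) Completeness gives compactly supported cutoffs $0\le\chi_k\le1$ with $\chi_k\to1$ pointwise and $\sup|d\chi_k|\to0$. Then $\chi_ku\to u$ in the graph norm. Each $\chi_ku$ has compact support in the interior and lies in $H^1$ by elliptic regularity, so it can be mollified. Since $q$ is bounded below, (1) passes to the limit by Fatou's lemma.

(ii) By (1), the integrals $\int_{\{q>R\}}|u|^2$ tend to $0$ uniformly as $R\to\infty$. On the compact set $F\cap\{q\le R\}$, apply the interior elliptic estimate and Rellich's lemma. ∎

Taking $X=\partial M$, we see that $A$ is self-adjoint on its maximal domain and has compact resolvent. Fix an orthonormal eigenbasis, $Ae_j=\lambda_je_j$.

For $u\in\operatorname{dom}_{\max}P$ and $v\in\operatorname{dom}_{\max}P^\dagger$, write $u=\sum u_j(t)e_j$ and $v=\sum v_j(t)\gamma e_j$ on the collar. By Lemma 1(i), we may integrate by parts against $\psi(t)\gamma e_j$ and $\psi(t)e_j$ for $\psi\in C_c^\infty(0,r)$. This gives
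$$Pu=\sum(u_j'+\lambda_ju_j)\gamma e_j,\qquad P^\dagger v=\sum(-v_j'+\lambda_jv_j)e_j .$$
Thus $u_j,v_j\in H^1(0,r)$, and their values at $0$ are defined.

Fix a cutoff $\chi(t)$ equal to $1$ near $0$ and to $0$ for $t\ge r/2$. Put $w=\chi u$. Integrating $(w_j\bar v_j)'$ and $(|w_j|^2)'$ over $(0,r)$ gives
$$(Pu,v)-(u,P^\dagger v)=-\sum_j u_j(0)\overline{v_j(0)},\tag{2}$$
$$\|Pw\|^2=\sum_j\Big(\|w_j'\|^2+\lambda_j^2\|w_j\|^2-\lambda_j|u_j(0)|^2\Big).\tag{3}$$
In (2), the part $(1-\chi)u$ contributes nothing, by Lemma 1(i). Identity (3) also holds for $P^\dagger$ and $\chi v$, with the sign of the last term reversed.

The APS domain and its dual are
$$\operatorname{dom}P=\{u\in\operatorname{dom}_{\max}P:\ u_j(0)=0\text{ whenever }\lambda_j\ge0\},$$
$$\operatorname{dom}P^*=\{v\in\operatorname{dom}_{\max}P^\dagger:\ v_j(0)=0\text{ whenever }\lambda_j<0\}.$$
From now on $P$ carries the first domain, and $P^*$ denotes $P^\dagger$ on the second. By (3), on these domains
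$$\sum(1+|\lambda_j|)\,|u_j(0)|^2<\infty,\qquad \sum(1+|\lambda_j|)\,|v_j(0)|^2<\infty .\tag{4}$$
So the $H^{1/2}$ requirement in [BS1] is automatic, and these are the domains used there.

**Lemma 2.** *$P$ and $P^*$ are each other's Hilbert space adjoints. Their domains embed compactly in $L^2$, and both operators are Fredholm.*

*Proof.* Any $v$ in the domain of the adjoint of $P$ lies in $\operatorname{dom}_{\max}P^\dagger$. Taking $u=\chi e_j$ with $\lambda_j<0$ in (2) gives $v_j(0)=0$. Conversely, (2) vanishes for $u\in\operatorname{dom}P$ and $v\in\operatorname{dom}P^*$. The same argument applies with the roles exchanged. In particular, both operators are closed.

Let $u$ range over a graph-bounded subset of $\operatorname{dom}P$. The sections $(1-\chi)u$ form a precompact set by Lemma 1(ii). For $w=\chi u$, all three terms in (3) are non-negative. Hence each $w_j$ is bounded in $H^1(0,r)$, and
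$$\sum_{|\lambda_j|>\Lambda}\|w_j\|^2\le\Lambda^{-2}\|Pw\|^2 .$$
Only finitely many $j$ have $|\lambda_j|\le\Lambda$, so the sections $w$ also form a precompact set. The proof for $P^*$ is the same.

A closed operator with compactly embedded domain has finite-dimensional kernel and closed range. Applying this to both $P$ and $P^*$ proves that they are Fredholm. ∎

**Lemma 3.** *Let $N$ be a union of boundary components. Attaching the product cylinder $[-\ell,0]\times N$ along $N$ does not change the index.*

*Proof.* On the collar of $N$, elements of $\ker P$ and $\ker P^*$ have the forms
$$\sum_{\lambda_j<0}u_j(0)e^{-\lambda_jt}e_j,\qquad \sum_{\lambda_j\ge0}v_j(0)e^{\lambda_jt}\gamma e_j .\tag{5}$$
For $t\le0$ the exponentials are at most $1$. By (4), the same series extend these solutions in $L^2$ over the cylinder, and the extensions satisfy the new boundary conditions. Restriction is inverse to this extension. ∎

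## 3. The reflection

Let $T_1,T_2$ be closed densely defined operators, and let $S$ be bounded. Write
$$S:T_1\rightsquigarrow T_2$$
if $S(\operatorname{dom}T_1)\subset\operatorname{dom}T_2$ and $T_2S-ST_1$ extends to a bounded operator. By the definition of the adjoint, this implies $S^*:T_2^*\rightsquigarrow T_1^*$.

Suppose $T_1$ and $T_2$ are Fredholm with compactly embedded domains. Then
$$U\text{ unitary},\quad U:T_1\rightsquigarrow T_2,\quad U^{-1}:T_2\rightsquigarrow T_1\quad\Longrightarrow\quad\operatorname{ind}T_1=\operatorname{ind}T_2.\tag{6}$$
Indeed, $U^{-1}T_2U$ and $T_1$ have the same domain. Their difference is bounded on $L^2$, hence compact as a map from that domain to $L^2$.

**Proposition 4.** *Let $P,P'$ be operators as in §2 on $M,M'$. Suppose there are real functions $a\in C_c^\infty(\operatorname{int}M)$, $a'\in C_c^\infty(\operatorname{int}M')$ and a bounded map $S:L^2(M,E)\to L^2(M',E')$ such that*
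$$S^*S=1-a^2,\qquad SS^*=1-a'^2,\qquad Sa=a'S,\tag{7}$$
$$S:P\rightsquigarrow P',\qquad S:P^*\rightsquigarrow P'^*.\tag{8}$$
*Then $\operatorname{ind}P=\operatorname{ind}P'$.*

*Proof.* The key observation is that
$$a:P\rightsquigarrow P^*\qquad\text{and}\qquad a:P^*\rightsquigarrow P .$$
Indeed, $au$ vanishes near the boundary, and the operators $P^\dagger a-aP$ and $Pa-aP^\dagger$ are the compactly supported bundle maps $c(da)\mp2ia\Phi$. The same holds for $a'$. Put
$$T=\begin{pmatrix}P&0\\0&P'^*\end{pmatrix},\qquad T^*=\begin{pmatrix}P^*&0\\0&P'\end{pmatrix},\qquad U=\begin{pmatrix}a&S^*\\S&-a'\end{pmatrix}.$$
By (7), $U=U^*=U^{-1}$. The observation, together with (8) and its adjoint form, shows entry by entry that $U:T\rightsquigarrow T^*$ and $U:T^*\rightsquigarrow T$. By (6),
$$\operatorname{ind}T=\operatorname{ind}T^*=-\operatorname{ind}T .$$
Hence $0=\operatorname{ind}T=\operatorname{ind}P-\operatorname{ind}P'$. ∎

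**Corollary 5.** *If $(M,E,P)$ and $(M',E',P')$ agree outside compact subsets of their interiors, then $\operatorname{ind}P=\operatorname{ind}P'$.*

*Proof.* Choose a cutoff $\varphi$ with compact support in the interior, equal to $1$ near these subsets, and the same on the common part. Take $a,a'=\sin(\pi\varphi/2)$, and let $S$ be multiplication by $\cos(\pi\varphi/2)$. ∎

## 4. Proof of Theorem A

Fredholmness is Lemma 2. Corollary 5 does not yet give the equality of indices, because the ends of $M$ and $M'$ may have different widths and may join $N_0$ to $N_1$ in different ways.

### Case (a)

By Lemma 3, we may stretch the narrower manifold along $N_1$. So assume that both have width $\varepsilon$. Fix $\delta<\varepsilon/2$, smaller than both collar lengths.

**Step 1: the monodromy.** The function $h=\operatorname{tr}\Phi^2\ge q$ is proper, and it is independent of $t$ on every product region. We also write $h$ for the corresponding function on $M'$. The two agree on the common collar $Z_\delta$.

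Take $R$ larger than the maximum of $h$ on the compact sets $K$ and $K'$, and put $Y_i=N_i\cap\{h>R\}$. In coordinates based at $N_0$, the set $\{h>R\}$ in either manifold is
$$C=[0,\varepsilon]\times Y_0,$$
and $P=P'$ on $C$. Thus we have one identification of the collars and another of the ends. They overlap in
$$Z_\delta\cap C=\big([0,\delta)\cup(\varepsilon-\delta,\varepsilon]\big)\times Y_0 .$$

The identifications agree on the first piece. On the second they differ by $g=p'^{-1}p$, where $p,p':E|_{Y_0}\to E|_{Y_1}$ are the translations across the ends of $M$ and $M'$. Both translations carry $(\gamma,A,h)$ on $Y_0$ to $(-\gamma,-A,h)$ on $Y_1$. So $g$ is a unitary bundle map which covers an isometry of $Y_0$ and preserves $\gamma$, $A$ and $h$.

**Step 2: untwisting.** Regard $g$ as a unitary operator on $L^2(C,E)$. By the spectral theorem, $g=e^{iL}$, where $L=\arg g$ is bounded and self-adjoint. Like $g$, the operator $L$ commutes with bounded functions of $t$ and $h$.

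The graph of $P$ on its maximal domain over $C$ is closed and invariant under $g\oplus g$ and its inverse. It is therefore invariant under $L\oplus L$. In other words, $L$ preserves this maximal domain and commutes with $P$.

Choose a smooth real function $\theta(t)$ equal to $0$ for $t\le\delta$ and to $1$ for $t\ge\varepsilon-\delta$. Then $[P,\theta L]=\theta'\gamma L$ is bounded, so
$$\big\|[P,(\theta L)^k]\big\|\le k\,\|\theta L\|^{k-1}\,\|\theta'\gamma L\| .$$
Sum the exponential series and use that the graph is closed. This shows that the unitary $e^{i\theta L}$ preserves the maximal domain over $C$ and has bounded commutator with $P$. The same argument applies to $P^\dagger$.

Let $W\subset M$ and $W'\subset M'$ be the open sets $Z_\delta\cup C$. Define a unitary $V:L^2(W,E)\to L^2(W',E')$ by
$$V=\text{the collar identification on }Z_\delta,\qquad V=e^{i\theta L}\text{ on }C.$$
The definitions agree on the overlap, since $e^{i\theta L}$ equals $1$ on its first piece and $g$ on its second. The map $V$ intertwines $P$ with $P'$, and $P^\dagger$ with $P'^\dagger$, up to bounded operators, because it does so on each of the open sets $Z_\delta$ and $C$.

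**Step 3: cutting off.** Choose smooth $[0,1]$-valued functions $\alpha$ and $\beta$ as follows.

- The function $\alpha$ depends only on the collar coordinate, vanishes on $Z_{\delta/3}$, and equals $1$ outside $Z_{2\delta/3}$.
- The function $\beta$ depends only on $h$, equals $1$ for $h\le R+1$, and vanishes for $h\ge R+2$.

On $M$ put
$$a=\sin(\pi\alpha\beta/2),\qquad b=\cos(\pi\alpha\beta/2),$$
and define $a',b'$ on $M'$ by the same formulas. Then $a$ and $db$ have compact support in the interior, and $\operatorname{supp}b\subset W$. The same holds on $M'$. On $Z_\delta$ and on $C$ these functions depend only on $t$ and $h$, so $Va=a'V$ and $Vb=b'V$.

Set $Su=b'V(u|_W)$, extended by zero. Then (7) holds. By Step 2, $S$ preserves maximal domains and intertwines the operators up to bounded terms. It is the identity on $Z_{\delta/3}$, so it preserves both boundary conditions. Thus (8) holds, and Proposition 4 gives $\operatorname{ind}P=\operatorname{ind}P'$. ∎

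This completes the proof of [BS1, Theorem 7.5]. The rest of the paper gives supplements.

### Case (b)

We normalize $\gamma$ and apply (a). Let $\dim M=2k+1$, and let $\tilde P$ be the lift of $P$ to the orientation double cover. For an oriented orthonormal frame put
$$\sigma=i^{k+1}c(f_0)\cdots c(f_{2k}).$$
This is a parallel self-adjoint involution commuting with $c$, $\Phi$, $\tilde P$ and the boundary operator. It exchanges the sections that are even and odd under the deck transformation. Hence $\operatorname{ind}\tilde P=2\operatorname{ind}P$.

The operator $\sigma\tilde P$ is strongly Callias-type, with Clifford multiplication $\sigma c$ and potential $\sigma\Phi$. It is essentially cylindrical and has the same boundary operator, domain and index as $\tilde P$. Taking $f_0$ to be the inward normal, its normal Clifford multiplication is
$$\sigma\gamma=-i^{k+1}\hat c(f_1)\cdots\hat c(f_{2k}),\qquad \hat c=\gamma^{-1}c .$$
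Since $\hat c$ is the symbol of $A$, this map on the orientation cover of $\partial M$ is determined by $A$. So (a) applies to $\sigma\tilde P$ and $\sigma'\tilde P'$. ∎

## 5. The relative η-invariant and the reduction theorem

Two further results of [BS1] follow quickly from the same tools.

First consider a product $[0,\ell]\times N$ with operator $\gamma(\partial_t+A)$. A mode $e^{-\lambda_jt}e_j$ cannot satisfy the APS condition at both ends. A mode $e^{\lambda_jt}\gamma e_j$ satisfies the dual condition at both ends exactly when $\lambda_j=0$. Hence
$$\operatorname{ind}\big([0,\ell]\times N\big)=-\dim\ker A.\tag{9}$$

### The relative η-invariant

A *cobordism* from $A_0$ to $A_1$ is an odd-dimensional essentially cylindrical pair $(M,P)$ with boundary operator $A_0$ on $N_0$ and $-A_1$ on $N_1$. The operator $P^\dagger$ has boundary operator $-\gamma A\gamma^{-1}$, so it gives a cobordism in the opposite direction once the boundary bundles are identified by $\gamma$. By Theorem A,
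$$\eta(A_1,A_0)=2\operatorname{ind}P+\dim\ker A_0+\dim\ker A_1$$
does not depend on the cobordism.

**Corollary 6** ([BS1, §8]). *For pairwise cobordant operators,*
$$\eta(A_2,A_0)=\eta(A_2,A_1)+\eta(A_1,A_0),\qquad \eta(A_0,A_1)=-\eta(A_1,A_0).$$

*Proof.* Let $M_{ij}$ be a cobordism from $A_i$ to $A_j$, with $M_{11}$ a product. By Lemma 3 we may take all widths equal. Then $M_{01}\sqcup M_{12}$ and $M_{02}\sqcup M_{11}$ are both cobordisms from $A_0\oplus A_1$ to $A_1\oplus A_2$. Theorem A and (9) give
$$\operatorname{ind}M_{01}+\operatorname{ind}M_{12}=\operatorname{ind}M_{02}-\dim\ker A_1,$$
which is the first identity. By (9), $\eta(A_0,A_0)=0$. Taking $A_2=A_0$ gives the second. ∎

### Reduction to an essentially cylindrical manifold

**Theorem B** ([BS1, Theorem 6.10]). *Let a hypersurface $N$ divide $M$ into $M_1\supset\partial M$ and $M_2$. Let $P'$ be a strongly Callias-type operator that agrees with $P$ outside a compact subset of the interior; the metric and Dirac bundle structure may also change on that subset. Suppose $P'$ is a product on a neighbourhood $(-2\rho,2\rho)\times N$ disjoint from a collar of $\partial M$, and that $q'\ge\kappa>0$ on $M_2$. Then*
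$$\operatorname{ind}P=\operatorname{ind}(P'|_{M_1}).$$

*Proof.* By Corollary 5 we may assume $P=P'$. Put $\Omega=[-\rho,\rho]\times N$, with $t$ increasing towards $M_2$, and $M_i^+=M_i\cup\Omega$. Impose APS conditions on all new boundary components.

Choose smooth real functions $a,b$ with $a^2+b^2=1$, depending only on $t$ in $\Omega$, such that $a=1$ to the left of $t=-\rho/2$ and $b=1$ to the right of $t=\rho/2$. The map
$$L^2(M)\oplus L^2(\Omega)\to L^2(M_1^+)\oplus L^2(M_2^+),\qquad (u,w)\mapsto(au+bw,\ bu-aw)$$
is unitary. It identifies corresponding boundary collars up to sign, and $da$ and $db$ are bounded. So (6) and Lemma 3 give
$$\operatorname{ind}M+\operatorname{ind}\Omega=\operatorname{ind}M_1+\operatorname{ind}M_2 .$$

By (1), $A^2\ge\kappa$ on $N$. Hence $\operatorname{ind}\Omega=0$ by (9).

For the same reason, the series (5) decay exponentially as $t\to-\infty$. They extend any element $u$ of the kernel or adjoint kernel on $M_2$ to an $L^2$ solution on the complete manifold $((-\infty,0]\times N)\cup M_2$, where $q\ge\kappa$. Lemma 1(i) used only completeness and a lower bound on $q$, so it gives $\kappa\|u\|^2\le0$. Thus $\operatorname{ind}M_2=0$. ∎

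**General elliptic boundary conditions.** In [BS1], Theorem B is stated for any elliptic condition on $\partial M$. The proofs of Corollary 5 and Theorem B do not alter sections near $\partial M$, except for a sign. It is therefore enough to extend Lemma 2.

Let $H^{1/2}$ be the weighted $\ell^2$ space with weights $1+|\lambda_j|$. Let $\check H(A)$ have the same weights for $\lambda_j\le0$ and their reciprocals for $\lambda_j>0$. A closed subspace $B\subset\check H(A)$ is *elliptic* if both $B$ and its annihilator $B^{\rm ad}\subset\check H(-A)$ under the pairing in (2) lie in $H^{1/2}$.

The map $u\mapsto(u_j(0))$ is bounded from $\operatorname{dom}_{\max}P$ to $\check H(A)$. For $\lambda_j<-1$, this follows from (3) taken mode by mode. For $\lambda_j>1$, put $f_j=w_j'+\lambda_jw_j$. Then
$$u_j(0)=\int_0^r(2\lambda_jw_j-f_j)e^{-\lambda_jt}\,dt,\qquad\text{so}\qquad \lambda_j^{-1}|u_j(0)|^2\le4\|w_j\|^2+\|f_j\|^2 .$$
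Only finitely many modes remain. Hence the condition $(u_j(0))\in B$ defines a closed operator.

Every $x\in H^{1/2}$ is the boundary value of $\chi\sum x_je^{-|\lambda_j|t}e_j\in\operatorname{dom}_{\max}P$. So by (2), the adjoint is $P^\dagger$ with the condition $B^{\rm ad}$. By the open mapping theorem, the $H^{1/2}$ and $\check H$ norms are equivalent on $B$, and likewise on $B^{\rm ad}$. The boundary term in (3) is therefore bounded by a multiple of the squared graph norm, and the compactness proof in Lemma 2 applies.

The spectral flow formula and the comparison with heat-kernel η-invariants in [BS1] are separate results and are not reproved here.
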